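\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\af}{{\mathrm{af}}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\nf}[1]{\langle #1\rangle}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\begin{document}
\title[Equivariant $K$-homology Pieri rules]{Positive Pieri rules for the equivariant $K$-homology of classical affine Grassmannians}
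\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subtraction-free Pieri rule is proved for the torus-equivariant $K$-homology of the affine Grassmannian of every classical group. For the odd and even spin groups it covers all special Schubert classes. For $SL_n$ and $Sp_{2n}$ it covers all Schubert classes of the quasi-minuscule Schubert variety. The class of the Schubert curve is treated in every Lie type. Leading terms give positive rules in equivariant homology, which extend the rule of Lam and Shimozono for $SL_n$.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a simple, simply connected complex group with maximal torus $T$ and affine Grassmannian $\Gr_G$. The equivariant $K$-homology $K_T(\Gr_G)$ is an algebra over the representation ring $R(T)$ under the Pontryagin product. Its Schubert basis $\{\xi_w\mid w\in W_\af^0\}$ consists of the ideal sheaves of the boundaries of the Schubert varieties \cite{LSS:K}. Write
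\begin{align}\label{E:struct}
\xi_u\xi_v=\sum_{w\in W_\af^0}(-1)^{\ell(w)-\ell(u)-\ell(v)}\,d_{uv}^w\,\xi_w .
\end{align}
If $\gamma$ is a sum of simple roots we call $e^{-\gamma}$ and $e^{-\gamma}-1$ \emph{positive factors}. A formula is \emph{effective} if it is an explicit finite sum of products of positive factors. Every summand then lies in $\Z_{\ge0}[e^{-\al_i}-1\mid i\in I]$, so nothing cancels. An effective formula for $d_{uv}^w$ yields a sum of products of positive roots for the corresponding constant of $H_T(\Gr_G)$, and hence for certain constants of the equivariant quantum cohomology of the flag variety \cite{LS:Q}.

In equivariant homology, Lam and Shimozono \cite{LS} found positive formulas for $u=r_0$ in all types and for the $n-1$ special elements $u$ of $SL_n$. For $Sp_{2n}$ and $SO_{2n+1}$ they conjectured an alternating sum of rational functions. Brahma \cite{Br} recently lifted their $SL_n$ rule to $K_T(\Gr_{SL_n})$. The Pieri rules in ordinary homology are in \cite{LLMS,LSS:C,Pon}, and symmetric function models for $K_T(\Gr_G)$ in the orthogonal types are in \cite{BIS}. For finite flag varieties there are equivariant Pieri rules in quantum $K$-theory in type A \cite{NNS,S1} and in cohomology in the other classical types \cite{S2}. The preprints \cite{P1,P2} prove geometrically that products of structure sheaves in equivariant quantum $K$-theory have alternating signs.

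Our main result (Theorems \ref{T:BD} and \ref{T:top}) is an effective formula for $d_{uv}^w$ when $G$ is $Spin_{2n+1}$ or $Spin_{2n}$, $u$ is any of the $2n-1$ special elements, and $v,w$ are arbitrary. We know of no earlier positive rule for these classes, even in equivariant homology. Our second result (Theorem \ref{T:AC}) is an effective formula for $SL_n$ and $Sp_{2n}$ and every $u\le t_{-\theta^\vee}$. For $SL_n$ this enlarges the $n-1$ classes of \cite{LS,Br} to $n(n-1)$ classes. We also treat $u=r_0$ in all types (Theorem \ref{T:r0}). Appendix \ref{S:alt} contains a short proof of the matrix identity conjectured in \cite[\S4.2]{LS}.

We do not obtain the remaining elements $u\le t_{-\theta^\vee}$ for spin or exceptional groups. The structure sheaves $\sum_{v\le w}\xi_v$ can be multiplied by summing our formulas, but that sum has cancellation.

\section{The equivariant $K$-homology of $\Gr_G$}

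\subsection{The level zero $K$-nilHecke ring}
We use the root system notation of \cite{LS}. The affine Weyl group $W_\af=W\ltimes Q^\vee$ has simple reflections $r_i$ for $i\in I\cup\{0\}$, and $W_\af^0$ is the set of minimal representatives for $W_\af/W$. The highest root is $\theta$, and $t_{\theta^\vee}=r_0r_\theta$. The group $W_\af$ acts on the fraction field $\F$ of $R(T)$ with translations acting trivially, and $\al_0=-\theta$. In the skew group ring $\F W_\af$ put
\[
U_i=(e^{\al_i}-1)^{-1}(r_i-1).
\]
This is $-T_i$ in the notation of \cite{LSS:K}. The $U_i$ are idempotent and satisfy the braid relations. So reduced words define elements $U_w$, and $U_vU_w=U_{v*w}$, where $*$ is the Demazure product. The $U_w$ form a left $\F$-basis of $\F W_\af$, and $\K=\bigoplus_w R(T)U_w$ is a subring \cite{KK,LSS:K}. For $f\in\F$ we have
\begin{align}\label{E:Leibniz}
U_if=(r_i\cdot f)U_i+\frac{r_i\cdot f-f}{e^{\al_i}-1},\qquad r_iU_i=e^{\al_i}U_i .
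\end{align}

\subsection{Localizations}
Let $\cH$ be the $\F$-algebra with basis $\{E_w\mid w\in W_\af\}$, product $E_vE_w=E_{v*w}$, and \emph{central} scalars. The \emph{normal form} of $a=\sum a_wU_w$ is $\nf a=\sum a_wE_w$. We let $W_\af$ act on $\cH$ through the coefficients. If $af=(w\cdot f)a$ for every coefficient $f$ of $b$, then
\begin{align}\label{E:nf}
\nf{ab}=\nf a\,(w\cdot\nf b).
\end{align}
Let $h_i(s)=1+(s-1)E_i$ be the Yang--Baxter elements of \cite{FK}. They satisfy $h_i(s)h_i(s')=h_i(ss')$ and $h_i(s)E_i=sE_i$. For any word, reduced or not, \eqref{E:nf} gives the formula of Graham and Willems \cite{G,Wi}
\begin{align}\label{E:GW}
\nf{r_{i_1}\dotsm r_{i_l}}=h_{i_1}(e^{\beta_1})\dotsm h_{i_l}(e^{\beta_l}),\qquad \beta_p=r_{i_1}\dotsm r_{i_{p-1}}\cdot\al_{i_p}.
\end{align}
We call $e^{\beta_p}$ the \emph{weight} of the $p$-th position. Define $\psi^x(w)\in R(T)$ by $\nf w=\sum_x\psi^x(w)E_x$. It vanishes unless $x\le w$.

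For a root $\al$, the translation $t_{\al^\vee}$ is a product of two reflections of the form $1+(e^{\pm\al}-1)vU_iv^{-1}$. It therefore lies in $1+(e^\al-1)\K$, and
\begin{align}\label{E:GKM}
\psi^x(t_{\al^\vee}w)\equiv\psi^x(w)\pmod{e^\al-1}.
\end{align}

\begin{lem}\label{L:tel}
Let $L_p=h_{i_1}(s_1)\dotsm h_{i_p}(s_p)$ and $R_p=h_{i_p}(s'_p)\dotsm h_{i_1}(s'_1)$, where $s_ps'_p=\zeta$ for $1\le p\le l$. Then
\[
L_lR_l-1=(\zeta-1)\sum_{p=1}^lL_{p-1}E_{i_p}R_{p-1}.
\]
\end{lem}
\begin{proof}
We have $L_pR_p-L_{p-1}R_{p-1}=L_{p-1}(h_{i_p}(\zeta)-1)R_{p-1}$.
\end{proof}

\subsection{Peterson subalgebra and Schubert basis}
\begin{thm}[{\cite[\S5]{LSS:K}; see also \cite[\S2]{BIS}}]\label{T:LSS}
The $R(T)$-algebra $K_T(\Gr_G)$ is isomorphic to the centralizer of $R(T)$ in $\K$. The image $k_w=\sum_xk_w^xU_x$ of $(-1)^{\ell(w)}\xi_w$ is the unique element of the centralizer with $k_w^x=\delta_{wx}$ for all $x\in W_\af^0$.
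\end{thm}
Translations lie in the centralizer. Also $k_uk_v=\sum_yk_v^y\,k_uU_y$, and $x*y\notin W_\af^0$ whenever $y\notin W_\af^0$. Comparing the coefficients indexed by $W_\af^0$ gives
\begin{align}
t_\la&=\sum_{w\in W_\af^0}\psi^w(t_\la)\,k_w,\label{E:t}\\
d_{uv}^w&=\sum_{x:\ x*v=w}k_u^x.\label{E:d}
\end{align}
So it suffices to find effective formulas for the coefficients of $\nf{k_u}$.

\begin{rem}\label{R:hom}
Let $\xi^x(w)$ and $j_u^x$ be the homology analogues of $\psi^x(w)$ and $k_u^x$ defined in \cite[\S2]{LS}. Substitute $e^\la\mapsto\exp(-\la)$. By \eqref{E:GW}, $\psi^x(w)$ becomes $(-1)^{\ell(x)}\xi^x(w)$ plus terms of degree greater than $\ell(x)$. By induction in the triangular system \eqref{E:t}, $k_u^x$ becomes $j_u^x$ plus terms of degree greater than $\ell(x)-\ell(u)$. Thus $j_u^x$ is read from an effective formula for $k_u^x$ as follows. Keep the summands with exactly $\ell(x)-\ell(u)$ factors $e^{-\gamma}-1$, replace these by $\gamma$, and replace each $e^{-\gamma}$ by $1$.
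\end{rem}

\section{Equivariant $K$-homology Chevalley rule}
Choose a reduced word $i_1\dotsm i_l\dotsm i_1$ for $r_\theta$ that is a palindrome. Let $\beta_1,\dotsc,\beta_l=\theta$ be its first $l$ roots as in \eqref{E:GW}.

\begin{thm}\label{T:r0}
Let $G$ be of any type. Define $L_p$ and $R_p$ as in Lemma \ref{L:tel} with $s_p=e^{-(\theta-\beta_p)}$ and $s'_p=e^{-\beta_p}$. Then
\[
\nf{k_{r_0}}=E_0L_lR_l+\sum_{p=1}^lL_{p-1}E_{i_p}R_{p-1}.
\]
\end{thm}
\begin{proof}
For $p<l$ the root in the mirror position of $\beta_p$ is $-r_\theta\beta_p$. It is positive, so $\langle\theta^\vee,\beta_p\rangle=1$ and $-r_\theta\beta_p=\theta-\beta_p$. Hence \eqref{E:GW} gives $\nf{t_{\theta^\vee}}=h_0(e^{-\theta})L_lR_l$. By \eqref{E:t}, $t_{\theta^\vee}=1+(e^{-\theta}-1)k_{r_0}$. Now apply Lemma \ref{L:tel}.
\end{proof}
The idea of pairing mirror positions comes from \cite[\S3]{LS}.

\section{Straightening in classical types}
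Types A, B, C, D refer to $SL_n$ ($n\ge3$), $Spin_{2n+1}$ ($n\ge3$), $Sp_{2n}$ ($n\ge2$) and $Spin_{2n}$ ($n\ge4$). We have $\al_i=\ep_i-\ep_{i+1}$ for $1\le i<n$. The root $\theta$ is $\ep_1-\ep_n$ in type A, $2\ep_1$ in type C, and $\ep_1+\ep_2$ in types B and D. In type A, nodes are read modulo $n$.

\emph{In type D we let $r_n$ denote the sign change $\ep_n\mapsto-\ep_n$.} This is a diagram automorphism, and the last simple reflection is $r_nr_{n-1}r_n$. We adjoin $r_n$ to $W_\af$ as an element of length zero, and put $U_n=r_n$ and $h_n(s)=E_n$. Thus $E_n^2=1$ in type D, and \eqref{E:nf} and \eqref{E:GW} remain valid.

\subsection{Special classes}
Let $\cA_p$ be the set of \emph{letters} $j$ and $\bar j$ for $p\le j\le n$, together with a letter $\circ=\bar\circ$ in type B only. Put $\ep_{\bar j}=-\ep_j$, $\ep_\circ=0$ and $y_\ka=e^{-\ep_\ka}$. Write $\ka<\la$ if $\ep_\ka-\ep_\la$ is a nonempty sum of simple roots. In types B and C this is the order
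\[
p<\dots<n<\circ<\bar n<\dots<\bar p ,
\]
with $\circ$ omitted in type C. In type D the order is that of type C, except that $n$ and $\bar n$ are incomparable. In type A the barred and unbarred letters form two incomparable chains.

Outside type A let $\rho_j=r_j\dotsm r_n\dotsm r_j$, the sign change of $\ep_j$, and let
\[
u_j^{(p)}=r_{j-1}\dotsm r_p,\qquad u_{\bar j}^{(p)}=\rho_j\,r_{j-1}\dotsm r_p .
\]
Then $u^{(p)}_\nu\ep_p=\ep_\nu$ and $u^{(p)}_{\bar\nu}=u^{(p)}_\nu\rho_p$. The symbols $\mu,\nu$ always denote letters other than $\circ$.

We now fix an alphabet $\cA$ and a set $\Omega$ of long roots. For $\beta\in\Omega$ let $\sigma_\beta$ be the minimal element of $t_{\beta^\vee}W$.
\[
\begin{array}{c|c|c|l}
\text{type}&\cA&\beta\in\Omega&\sigma_\beta\\ \hline
\text{A}&\cA_1&\ep_i-\ep_j,\ i<j&r_j\dotsm r_{n-1}\,r_{i-1}\dotsm r_1r_0\\
&&\ep_i-\ep_j,\ i>j&r_j\dotsm r_{n-1}\,r_{i-2}\dotsm r_1r_0\\
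\text{C}&\cA_1&2\ep_\nu,\ \nu\in\cA&u_\nu^{(1)}r_0\\
\text{B, D}&\cA_2&\ep_1+\ep_\nu,\ \nu\in\cA&u_\nu^{(2)}r_0
\end{array}
\]
In type D one appends $r_n$ to $\sigma_\beta$ when $\nu$ is barred. In types A and C, the $\sigma_\beta$ and $\id$ are all the elements of $W_\af^0$ below $t_{-\theta^\vee}$. In types B and D, the special elements of \cite{LS,Pon} are the $\sigma_\beta$ and $\sigma_*=r_0\sigma_{\ep_1-\ep_2}$.

\subsection{Monomials and moves}
Let $z,z'$ be variables, with $z'=z$ except in type A. Put
\[
q=zz'-1,\qquad [j]=z/y_j-1,\qquad[\bar j]=z'y_j-1,\qquad[\circ]=z-1,\qquad[Z]=\prod_{\ka\in Z}[\ka].
\]
A \emph{monomial} is an expression $q^c[Z]$ with $c\ge-1$ and $Z\subset\cA$. It defines a function on $\Omega$: set $(z,z')=(y_i,y_j^{-1})$ in type A and $z=y_\nu$ otherwise.

An index $j$ is \emph{free} if $j,\bar j\in\cA\setminus Z$. Let $f$ be the number of free indices. In type C a monomial is \emph{admissible} if $0\le c\le f$. In the other types it is admissible if either
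\begin{itemize}
\item $0\le c<f$, or
\item $c=-1$ and $f=0$, and in type B also $\circ\in Z$.
\end{itemize}

For $\beta\in\Omega$ the \emph{standard monomial} $\Psi_\beta$ has $Z=\{\ka\mid\ka\not\ge\nu\}$, or $Z=\{\ka\mid\ka\not\ge i,\ \ka\not\ge\bar j\}$ in type A. It has $c=0$ if that is admissible, and $c=-1$ otherwise. The matrix $(\Psi_\beta(\gamma))$ is triangular with nonzero diagonal. So the $\Psi_\beta$ form a basis of the functions $\Omega\to\F$. Let $N_\beta(m)$ be the coefficient of $\Psi_\beta$ in $m$.

We compute $N_\beta$ with three identities, each checked by expanding:
\begin{align}
[\la]&=(y_\ka/y_\la-1)+(y_\ka/y_\la)[\ka]&&(\ka<\la),\tag{S1}\\
q&=[j]+[\bar j]+[j][\bar j],\tag{S2}\\
[\bar\ka][\bar\la]&=(y_\ka y_\la-1)\,q+y_\ka y_\la[\ka][\la]&&(\ka\ne\la,\ \ep_\ka+\ep_\la\text{ a positive root}).\tag{S3}
\end{align}
All their coefficients are positive factors or $1$. A \emph{move} substitutes one of them into an admissible monomial, provided that every resulting term is a multiple of an admissible monomial. For (S2) one first writes $q^c=q^{c-1}q$.

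\begin{prop}\label{P:straight}
An admissible monomial that is neither standard nor zero on $\Omega$ admits a move. There is no infinite sequence of moves.
\end{prop}
\begin{proof}
Each term produced by a move has a lexicographically smaller value of
\[
\Big(2c+|Z|,\ -\sum_{\ka\in Z}\mathrm{ht}(\ep_\ka),\ c\Big),
\]
where $\mathrm{ht}$ is the linear form equal to $1$ on the simple roots. There are finitely many admissible monomials, so the second claim holds. We prove the first by cases.

If $c\ge1$, apply (S2) at a free index.

Suppose $c=0$, and that the type is C or $f\ge2$. If $Z$ is an order ideal then the monomial is standard or zero on $\Omega$. Otherwise apply (S1) to any $\ka<\la$ with $\ka\notin Z$ and $\la\in Z$.

Suppose $c=0$ and $f=1$, and the type is not C. Then (S2) is a move unless the type is B and $\circ\notin Z$. In that case, if $Z$ contains a barred letter $\la$, apply (S1) with $\ka=\circ$. If it does not, then $Z=\{2,\dotsc,n\}\setminus\{j\}$. This is standard for $j=n$, and for $j<n$ we apply (S1) to $j<n$.

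Suppose $c=-1$. If $Z$ is an order ideal then the monomial is standard or zero on $\Omega$. Otherwise some $\la\in Z$ covers some $\ka\notin Z$. Then $\ep_\ka-\ep_\la$ is a simple root, and $\bar\ka\in Z\setminus\{\la\}$. If $\la\ne\circ$ and $\bar\la\in Z$, apply (S1); both terms still have $f=0$. Otherwise apply (S3) to $[\bar\ka][\la]$. Its first term has $c=0$ and a free index. Its second term has $f=0$ and retains $\circ$ in type B.
\end{proof}

Starting from an admissible $m$, apply moves until only standard or zero monomials remain. This produces a finite tree. Then $N_\beta(m)$ is the sum, over the leaves equal to $\Psi_\beta$, of the product of the coefficients along the branch. In particular \emph{this formula for $N_\beta(m)$ is effective}.

\subsection{$V$'s and $\La$'s}
In this subsection the type is A or C. Each $t_{\beta^\vee}$ with $\beta\in\Omega$ has a reduced word made of two palindromes with complementary supports. In type A,
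\[
t_{\ep_i-\ep_j}=(r_{i-1}r_{i-2}\dotsm r_j\dotsm r_{i-2}r_{i-1})(r_ir_{i+1}\dotsm r_{j-1}\dotsm r_{i+1}r_i).
\]
In type C, let $V=r_{j-1}\dotsm r_0\dotsm r_{j-1}$. Then $t_{\beta^\vee}$ is $V\rho_j$ for $\beta=2\ep_j$ and $\rho_jV$ for $\beta=-2\ep_j$. Let $\cZ$ be the set of elements below at least one of these translations.

For $x\in\cZ$, let $c(x)$ be the number of nodes of $\Supp(x)$ minus the number of adjacent pairs among them. Define $Z(x)\subset\cA_1$ by
\[
j\in Z(x)\iff r_jr_{j-1}\le x,\qquad \bar j\in Z(x)\iff r_{j-1}r_j\le x .
\]
Both can be read from any word with Demazure product $x$.

\begin{prop}\label{P:prod}
For all $x\in\cZ$ and all $\beta\in\Omega$, the value of $q^{c(x)}[Z(x)]$ at $\beta$ is $\psi^x(t_{\beta^\vee})$. Moreover $x$ is determined by $\Supp(x)$ and $Z(x)$.
\end{prop}
\begin{proof}
Evaluate $q$ and the brackets at $\beta$. Computing the roots in \eqref{E:GW} shows the following for either palindrome. The middle position has weight $1+q$. Any other node $k$ has an inner neighbor $k'$. Its left and right copies have weights $1+[\ka]$ and $1+[\bar\ka]$, where $\ka=k$ if $k'=k-1$ and $\ka=\overline{k+1}$ if $k'=k+1$.

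We claim that one palindrome contributes $\sum q^{c(x)}[Z(x)]E_x$, summed over the elements $x$ below it, and that these have distinct pairs $(\Supp(x),Z(x))$. We add the outer copies of $k$ by induction. If $k'\notin\Supp(x)$, then $E_x$ is replaced by $E_x+qE_kE_x$. In the new term $c$ grows by one and $Z$ is unchanged. If $k'\in\Supp(x)$, then $E_x$ is replaced by
\[
E_x+[\ka]E_kE_x+[\bar\ka]E_xE_k+[\ka][\bar\ka]E_kE_xE_k .
\]
Here $c$ is unchanged and $Z$ gains exactly the displayed letters. This proves the claim.

An element $x\le t_{\beta^\vee}$ factors uniquely as $x_1x_2$ along the two palindromes. Each edge joining $\Supp(x_1)$ to $\Supp(x_2)$ lowers $c$ by one and adds one letter to $Z$. That letter is $\bar i$ or $j$ in type A and $\bar\nu$ in type C, and its bracket equals $q$ at $\beta$. So the formula holds when $x\le t_{\beta^\vee}$.

It remains to show that if $x\le t_{\beta^\vee}$ and $[Z(x)]$ is nonzero at $\gamma\ne\beta$, then $x\le t_{\gamma^\vee}$. If $\gamma=-\beta$ there is no joining edge, so $x=x_2x_1\le t_{\gamma^\vee}$. Suppose next that $\gamma\ne-\beta$ is obtained from $\beta$ by changing one of the indices $i,j$ (type A) or by changing $\nu$ (type C). Then $\gamma^\vee-\beta^\vee=\al^\vee$ for a root $\al$. We have written $\psi^x(t_{\beta^\vee})$ as a product of factors $e^{\al'}-1$ with $\al'$ a root. No $\al'$ equals $\pm\al$, because the new letter is not in $Z(x)$. So \eqref{E:GKM} gives $\psi^x(t_{\gamma^\vee})\ne0$. The remaining $\gamma$ in type A are reached by changing $i$ and $j$ one at a time, in a suitable order.

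Finally, two elements with the same support and the same $Z$ lie below the same translations, so they are equal by the claim.
\end{proof}

\begin{thm}\label{T:AC}
Let $G=SL_n$ or $Sp_{2n}$ and $\beta\in\Omega$. Then
\[
\nf{k_{\sigma_\beta}}=\sum_{\id\ne x\in\cZ}N_\beta\big(q^{c(x)-1}[Z(x)]\big)\,E_x ,
\]
and all the monomials that occur are admissible.
\end{thm}
\begin{proof}
Reading the words in the table gives $q^{c(\sigma_\beta)-1}[Z(\sigma_\beta)]=\Psi_\beta$. By \eqref{E:t} and Proposition \ref{P:prod}, for $x\ne\id$ the function $\gamma\mapsto\psi^x(t_{\gamma^\vee})$ equals $q\sum_\beta k_{\sigma_\beta}^x\Psi_\beta$. It also equals $q^{c(x)}[Z(x)]$ if $x\in\cZ$, and zero otherwise. This gives the formula.

An index $j$ is free exactly when $j-1$ or $j$ is missing from $\Supp(x)$. In type C, $c(x)$ counts the components of the support, and consecutive components are separated by a missing node. So $0\le c(x)-1\le f$. In type A, a proper support has $1\le c(x)\le f$ for the same reason, and the full support has $c(x)=f=0$.
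\end{proof}

\begin{rem}
For the roots $\ep_i-\ep_n$ of $SL_n$, product formulas of this kind are in \cite[\S5]{LS} and \cite{Br}. Products of linear and quadratic factors also appear as classes of projected Richardson varieties in \cite{BKT,LR}. The move (S2) is modeled on the reduction to projective space in \cite{LR}.
\end{rem}

\section{Effective Pieri rule for the spin groups}
In this section the type is B or D. We identify long roots with their coroots, and we adjoin to $W_\af$ and $\cH$ the length zero element $\tau=t_{\ep_1}\rho_1$. Conjugation by $\tau$ exchanges the nodes $0$ and $1$, and $\tau$ acts on $\F$ as $\rho_1$. Put
\[
\La_k(s)=h_k(sy_{k+1})\dotsm h_{n-1}(sy_n)\,h_n(s)\,h_{n-1}(s/y_n)\dotsm h_k(s/y_{k+1}),
\]
so that $\nf{\rho_k}=\La_k(1/y_k)$.

\subsection{Transfer from type C}
Let $p\in\{1,2\}$ and write $u_\nu=u_\nu^{(p)}$. Take the set $\cZ$ for the affine type C diagram with nodes $p-1,\dotsc,n$. Let $\cZ_p$ consist of its elements whose support contains $p-1$ and, if $G$ has type D, also $n$.

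The node $p-1$ occurs once in a reduced word of $x\in\cZ_p$, and it commutes with $p+1,\dotsc,n$. So $x$ has a reduced word $u_{\mu(x)}\,r_{p-1}\,b(x)$, with $b(x)$ a word in $r_p,\dotsc,r_n$. We read $b(x)$ in type B or D to obtain $E_{b(x)}\in\cH$. Let $g(x)$ be the number of connected components of the complement of $\Supp(x)$, and put
\[
F_x=\begin{cases}q^{g(x)-1}[Z(x)\cup\{\circ\}]&\text{in type B if }n\in\Supp(x),\\ q^{g(x)-1}[Z(x)]&\text{otherwise.}\end{cases}
\]
A missing node $j$ makes the index $j$ free, and no index is free if $g(x)=0$. So $F_x$ is admissible for $x\in\cZ_2$.

Let $\cH_p\subset\cH$ be the subalgebra generated by $E_p,\dotsc,E_n$. Put $H_\nu=\nf{u_\nu}$ and $H'_\nu=u_{\bar\nu}\cdot\nf{u_{\bar\nu}^{-1}}$.

\begin{lem}\label{L:transfer}
For $\nu\in\cA_p$ the following holds in $\cH_p\otimes_{\cH_{p+1}}\cH_p$:
\[
H_\nu\otimes H'_\nu=\sum_{x\in\cZ_p}F_x(y_\nu)\,E_{u_{\mu(x)}}\otimes E_{b(x)} .
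\]
\end{lem}
\begin{proof}
In type C the word of the translation is $u_\nu r_{p-1}u_{\bar\nu}^{-1}$. Expand \eqref{E:GW} over its subwords containing $p-1$. By Tits' theorem, such a subword can be brought to any reduced word of its Demazure product by braid moves and moves $ii\to i$. The end nodes $p-1$ and $n$ occur at most once, so they take part only in commutations. All these moves remain valid when $p-1$ is read as $\otimes$ and $n$ as the element $E_n$ of type B or D.

So the left side is computed by Proposition \ref{P:prod}, with two changes. The factor $q$ of the node $p-1$ is dropped. The factor $q$ of the node $n$ becomes $[\circ]$ in type B, while in type D this node is compulsory and has factor $1$. Since $g(x)=c(x)-1$ if $n\in\Supp(x)$ and $g(x)=c(x)$ otherwise, the coefficient is $F_x(y_\nu)$.
\end{proof}

Take $p=1$. We have $t_{\ep_\nu}=u_\nu\tau u_{\bar\nu}^{-1}$, and $\tau$ commutes with $\cH_2$. Hence
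\begin{align}\label{E:vector}
\nf{t_{\ep_\nu}}=\sum_{x\in\cZ_1}F_x(y_\nu)\,E_{u^{(1)}_{\mu(x)}}\tau E_{b(x)}\qquad(\nu\in\cA_1).
\end{align}

\begin{lem}\label{L:expand}
For $\nu\in\cA_1$ and $z=y_\nu$,
\[
t_{\ep_1+\ep_\nu}=1+(zy_1-1)\Big(\sum_{\beta\in\Omega}\Psi_\beta\,k_{\sigma_\beta}+q^{-1}[\cA_2]\,k_{\sigma_*}\Big).
\]
\end{lem}
\begin{proof}
We have $t_{\ep_1+\ep_\nu}=\tau\,t_{\rho_1\ep_\nu}\rho_1$. By \eqref{E:nf} and \eqref{E:vector} its normal form is
\[
\sum_{x\in\cZ_1}\hat F_x(y_\nu)\,\tau E_{u^{(1)}_{\mu(x)}}\tau\,E_{b(x)}\La_1(y_1),
\]
where $\hat F_x$ is $F_x$ with the letters $1$ and $\bar1$ exchanged. Only the length zero part of $E_{b(x)}\La_1(y_1)$ can contribute a term indexed by $W_\af^0$. This forces $x=u_\mu^{(1)}r_0$, followed in type D by $r_n$ if $\mu$ is unbarred.

For $\mu=1$, $\mu\in\cA_2$ and $\mu=\bar1$, the term is indexed by $\id$, $\sigma_{\ep_1+\ep_\mu}$ and $\sigma_*$ respectively. The monomial $F_x$ is then $1$, $[1]\Psi_{\ep_1+\ep_\mu}$ and $[1]q^{-1}[\cA_2]$ respectively. Now use \eqref{E:t}.
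\end{proof}

\begin{lem}\label{L:HH}
For $p=2$ and $\nu\in\cA_2$ we have $H_\nu H'_\nu=\La_2(y_\nu)$.
\end{lem}
\begin{proof}
In Lemma \ref{L:transfer} for $p=1$, set $E_1=0$ and multiply the two tensor factors. Since $u^{(1)}_\nu=u^{(2)}_\nu r_1$, the left side becomes the product $H_\nu H'_\nu$ for $p=2$. On the right only those $x$ with $1\notin\Supp(x)$ survive, and for them the indices $1$ and $2$ are free. So $H_\nu H'_\nu=\Phi(y_\nu)$, where $\Phi(z)$ is independent of $\nu$ and involves only $z,y_3,\dotsc,y_n$. Taking $\nu=2$ gives $\Phi(y_2)=\La_2(y_2)$, whence $\Phi=\La_2$.
\end{proof}

\subsection{The elements $\Theta_\mu$}\label{SS:Theta}
We need the normal form of $U_{u_\mu^{(2)}}r_0\rho_2$. Direct use of \eqref{E:Leibniz} produces signs, and the following recursion avoids them.

Let $\eta$ be an indeterminate and write $\La_k=\La_k(\eta)$. Put $C_n=1$ in type B and $C_n=0$ in type D. For $1\le k<n$ let
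\[
C_k=y_{k+1}E_kE_{\rho_{k+1}}+y_{k+1}^{-1}E_{\rho_{k+1}}E_k+E_kC_{k+1}E_k .
\]
For $2\le k\le n$ and $\mu\in\cA_k$ define
\begin{align}
\Theta^k_k&=h_{k-1}(\eta y_k)\La_k,\label{E:Th1}\\
\Theta^k_\mu&=h_{k-1}(\eta y_k)\big(\Theta^{k+1}_\mu E_{k-1}h_k(\eta/y_k)+\La_kE_{u_\mu^{(k)}}\big)\qquad(\mu\ne k,\bar k),\label{E:Th2}\\
\Theta^n_{\bar n}&=\big(E_nh_{n-1}(\eta/y_n)+(\eta+\eta y_n)C_nE_{n-1}\big)\La_n,\label{E:Th3}
\end{align}
and for $k<n$
\begin{align}\label{E:Th4}
\begin{split}
\Theta^k_{\bar k}={}&\big(\eta^2E_{\rho_k}+\eta y_k(\eta^2-1)E_{k-1}E_{\rho_k}\big)\La_{k+1}\\
&+\big(\eta y_kE_{\rho_{k+1}}+\eta\,h_{k-1}(\eta y_k)C_k\big)E_{k-1}\La_{k+1}\\
&+(\eta/y_k-1)\big(E_{\rho_k}+y_kE_{k-1}C_k\big)E_{k-1}\La_k .
\end{split}
\end{align}

\begin{prop}\label{P:Theta}
The normal form of $U_{u_\mu^{(k)}}r_{k-1}\rho_k$ is $\Theta^k_\mu$ evaluated at $\eta=1/y_{k-1}$.
\end{prop}
This is proved in Appendix \ref{S:Theta}. Let $\Theta_\mu$ be $\Theta^2_\mu$ with $E_1$ replaced by $E_0$ and $\eta=y_1$. Conjugating by $\tau$ gives
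\begin{align}\label{E:Theta}
\nf{U_{u_\mu^{(2)}}r_0\rho_2}=\Theta_\mu .
\end{align}

We record two more identities. For $j<n$ the element $E_{\rho_j}$ commutes with $\cH_{j+1}$ and absorbs $E_j$ on either side. Since $\La_j=h_j(\eta y_{j+1})\La_{j+1}h_j(\eta/y_{j+1})$, it follows that
\begin{align}
\La_jE_{\rho_j}&=E_{\rho_j}\La_j=\eta^2E_{\rho_j}\La_{j+1}&&(j<n),\label{E:abs1}\\
\La_{j-1}E_{\rho_j}E_{j-1}&=h_{j-1}(\eta y_j)\La_jE_{\rho_j}E_{j-1}+\eta(\eta-y_j)E_{\rho_{j-1}}\La_j&&(2\le j\le n).\label{E:abs2}
\end{align}

\subsection{The equivariant Pieri rule}
For the rest of this section $\eta=y_1$. The $p$-th factor of $\La_2(z)$ from the left and the $p$-th factor of $\La_2(\eta)$ from the right have the same node, and their arguments multiply to $z\eta$. So Lemma \ref{L:tel} applies. In type D the two factors $E_n$ cancel in its proof and give no summand. Write each $h_i(z/y_\ka)$ in the resulting sum as $1+[\ka]E_i$. This defines explicit elements $\Gamma_Z$, independent of $z$, with
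\begin{align}\label{E:Gamma}
\frac{\La_2(z)\La_2(\eta)-1}{z\eta-1}=\sum_{Z\subset\cA_3}[Z]\,\Gamma_Z .
\end{align}
These monomials $[Z]$ are admissible, since the index $2$ is free.

\begin{thm}\label{T:BD}
Let $G=Spin_{2n+1}$ or $Spin_{2n}$ and $\beta\in\Omega$. Then
\[
\nf{k_{\sigma_\beta}}=\sum_{Z\subset\cA_3}N_\beta([Z])\,\Gamma_Z+\sum_{x\in\cZ_2}N_\beta(F_x)\Big(E_{u^{(2)}_{\mu(x)}}E_0E_{b(x)}\La_2+\Theta_{\mu(x)}E_1E_{b(x)}\Big).
\]
\end{thm}
\begin{proof}
Take $p=2$, $\nu\in\cA_2$, $z=y_\nu$ and $t=t_{\ep_1+\ep_\nu}$. Then $[\cA_2]=0$. By Lemma \ref{L:expand} and the definition of $N_\beta$, it suffices to prove
\begin{align}\label{E:goal}
\frac{\nf t-1}{z\eta-1}=\sum_Z[Z]\,\Gamma_Z+\sum_xF_x\,E_{u_{\mu(x)}}E_0E_{b(x)}\La_2+\sum_xF_x\,\Theta_{\mu(x)}E_1E_{b(x)} .
\end{align}
The first two sums involve only elements $E_w$ with $1\notin\Supp(w)$. The third involves only those with $1\in\Supp(w)$. We compare the two parts separately, using two words for $t$.

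Put $\pi=r_0\rho_2r_1$. Since $r_\theta=\rho_2r_1\rho_2$ we have $\pi=t_{\theta}\rho_2$, and therefore
\[
t=u_\nu\,\pi\,u_{\bar\nu}^{-1}=u_\nu\,r_1r_0\,u_{\bar\nu}^{-1}\,\rho_1 .
\]
The second equality holds because $\rho_1=r_1\rho_2r_1$ commutes with $u_{\bar\nu}$, and $r_0$ commutes with $r_1$.

Apply \eqref{E:GW} to the second word, followed by the homomorphism $E_1\mapsto0$. The element $r_1r_0$ acts on $\F$ as $\rho_1\rho_2$, so the result is
\[
H_\nu\,h_0(z\eta)\,H'_\nu\,\La_2=H_\nu H'_\nu\La_2+(z\eta-1)H_\nu E_0H'_\nu\La_2 .
\]
Lemma \ref{L:HH} and \eqref{E:Gamma} give the first sum in \eqref{E:goal}. Since $E_0$ commutes with $\cH_3$, Lemma \ref{L:transfer} gives the second.

Now put $\pi'=(e^{-\theta}-1)^{-1}\pi$. It commutes with $U_3,\dotsc,U_n$ and satisfies $\pi'f=(\rho_2\cdot f)\pi'$ for $f\in\F$. So the left $\F$-linear map $E_a\otimes E_b\mapsto U_a\pi'U_b$ is well defined, and it sends $H_\nu\otimes H'_\nu$ to $u_\nu\pi'u_{\bar\nu}^{-1}$. By Lemma \ref{L:transfer},
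\[
\frac{t}{z\eta-1}=u_\nu\pi'u_{\bar\nu}^{-1}=\sum_xF_x\,U_{u_{\mu(x)}}\pi'U_{b(x)} .
\]
As $r_0\rho_2\cdot\al_1=-\theta$, we have
\[
\pi'=r_0\rho_2U_1+(e^{-\theta}-1)^{-1}r_0\rho_2 .
\]
The contribution of the last term lies in the $\F$-span of the group generated by $r_0,r_2,\dotsc,r_n$. It therefore involves no $U_w$ with $1\in\Supp(w)$. By \eqref{E:Theta} the contribution of $r_0\rho_2U_1$ is the third sum in \eqref{E:goal}.
\end{proof}

\subsection{The last special class}
For $2\le j\le n$ put
\begin{align*}
L_j&=h_1(\eta y_2)\dotsm h_{j-2}(\eta y_{j-1}),\\
R_j&=h_{j-2}(\eta/y_{j-1})\dotsm h_1(\eta/y_2)\,E_{j-1}\dotsm E_1\,\tau\,E_1\dotsm E_{j-1},\\
Y_j&=\begin{cases}(\eta/y_j)\,h_{j-1}(\eta y_j)E_{\rho_j}\La_{j+1}&\text{if }j<n,\\
\eta+(\eta/y_n)\,h_{n-1}(\eta y_n)E_n&\text{if $j=n$ in type B,}\\
1&\text{if $j=n$ in type D.}\end{cases}
\end{align*}

\begin{thm}\label{T:top}
For $G=Spin_{2n+1}$ or $Spin_{2n}$,
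\begin{align*}
\nf{k_{\sigma_*}}={}&\tau\La_1\tau E_{\rho_1}+\tau E_{\rho_1}\La_2\tau\\
&+\sum_{j=2}^n\tau L_j\Big(h_{j-1}(\eta y_j)\La_jR_jE_{\rho_j}+Y_jR_j+(\eta/y_j-1)E_{\rho_{j-1}}\La_jR_j\Big).
\end{align*}
\end{thm}
\begin{proof}
Take $p=1$ and let $d=|\cA_1|-1$. Lemma \ref{L:expand} expresses $q\nf{t_{\ep_1+\ep_\nu}}$ as a polynomial in $z$ evaluated at $y_\nu$. This polynomial has degree $d$ and leading coefficient $\eta\nf{k_{\sigma_*}}$. A second such polynomial comes from $\nf{t_{\ep_1+\ep_\nu}}=\tau\La_1\nf{t_{\ep_\nu}}$ and \eqref{E:vector}.

Let $M\subset\cA_1$ be the set of letters absent from $F_x$; it is nonempty. Then $qF_x$ has degree $d+1-|M|+2g(x)$ and leading coefficient $\prod_{\ka\in M}y_\ka$. A component of the complement of $\Supp(x)$ contributes at least four letters to $M$ if it avoids $n$. It contributes at least $n,\circ,\bar n$ if it contains $n$. So the degree is at most $d$.

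Equality holds only if $g(x)=0$ and $M=\{\mu\}$, or if $g(x)=1$ and $M=\{n,\circ,\bar n\}$. By the last assertion of Proposition \ref{P:prod}, $x$ is then $u_\mu r_0u_{\bar\mu}^{-1}$ or, in type B only, $u_nr_0u_n^{-1}$.

The two polynomials agree at all $z=y_\nu$, and in type B both vanish at $z=1$. They thus agree at $d+1$ points and are equal. Comparing coefficients of $z^d$ gives
\[
\nf{k_{\sigma_*}}=\eta^{-1}\tau\La_1\Big(\sum_\mu y_\mu E_{u_\mu}\tau E_{u_{\bar\mu}^{-1}}+C_nE_{u_n}\tau E_{u_n^{-1}}\Big).
\]
By \eqref{E:abs1}, the terms $\mu=1$ and $\mu=\bar1$ give the first line of the theorem. For $j\ge2$, the terms $\mu=j$ and $\mu=\bar j$ and the last term are
\[
(y_j/\eta)\,\tau L_j\La_{j-1}R_jE_{\rho_j},\qquad(\eta y_j)^{-1}\tau L_j\La_{j-1}E_{\rho_j}R_j,\qquad\eta^{-1}C_n\,\tau L_n\La_{n-1}R_n .
\]
We have $R_j=E_{j-1}R_j$, because $E_i(E_{j-1}\dotsm E_1)=(E_{j-1}\dotsm E_1)E_{i+1}$ for $1\le i\le j-2$. Now apply $\La_{j-1}E_{j-1}=(\eta/y_j)h_{j-1}(\eta y_j)\La_jE_{j-1}$ to the first and third expressions, and \eqref{E:abs2} and \eqref{E:abs1} to the second.

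This gives the stated terms for $j<n$. For $j=n$ in type D, use $\La_nE_n=1$. For $j=n$ in type B, the third expression combines with the first term of \eqref{E:abs2} to give $y_n^{-1}\tau L_nh_{n-1}(\eta y_n)(1+\eta E_n)R_n=\tau L_nY_nR_n$.
\end{proof}

\subsection{Positivity}
\begin{cor}\label{C:pos}
Let $u=r_0$ in any type, or $u=\sigma_\beta$ in a classical type, or $u=\sigma_*$ in type B or D. Then Theorems \ref{T:r0}, \ref{T:AC}, \ref{T:BD} and \ref{T:top}, together with \eqref{E:d}, are effective formulas for all $k_u^x$ and all $d_{uv}^w$. They express the corresponding structure constants of $H_T(\Gr_G)$ as sums of products of positive roots.
\end{cor}
\begin{proof}
A product of basis elements of $\cH$ is a basis element, and $N_\beta$ is applied only to admissible monomials. Every $h_i$ in the formulas has an argument $e^{-\gamma}$ with $\gamma$ a positive root or zero. Each $C_k$ is a sum of terms $y_\ka E_w$ with $\ka\in\cA_{k+1}$, and it is always multiplied by $\eta$, $\eta y_n$ or $y_k$.

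So the remaining scalars are products of $\eta^2$, $\eta^2-1$, $\eta y_\ka$ and $\eta y_\ka-1$ with $\ka\in\cA_2$, and $y_ky_\ka$ with $\ka\in\cA_{k+1}$. These are positive factors. The last assertion follows from Remark \ref{R:hom}.
\end{proof}

\begin{ex}
Let $G=Spin_7$, so that $\cA=\{2<3<\circ<\bar3<\bar2\}$. Write $\Psi_\nu$ and $\sigma_\nu$ when $\beta=\ep_1+\ep_\nu$. Then
\[
\Psi_2=1,\qquad\Psi_3=[2],\qquad\Psi_{\bar3}=q^{-1}[2][3][\circ],\qquad\Psi_{\bar2}=q^{-1}[2][3][\circ][\bar3].
\]
The move (S2) at the index $3$, followed by (S3) applied to $[\bar3][\circ]$, gives
\[
[2][\circ]=(y_3-1)\Psi_3+(1+y_3)\Psi_{\bar3}+\Psi_{\bar2}.
\]

Now let $w=r_0r_2r_3r_2r_1$. Its only right descent is $1$. So in Theorem \ref{T:BD} only the terms $\Theta_\mu E_1$ with $b(x)$ empty contribute to $E_w$, and these have $F_x=\Psi_\mu$. Thus $k^w_{\sigma_\mu}$ is the coefficient of $E_{r_0\rho_2}$ in $\Theta_\mu$:
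\begin{align*}
k^w_{\sigma_2}&=(y_1y_2-1)(y_1y_3-1)(y_1-1)(y_1/y_3-1),\\
k^w_{\sigma_3}&=(y_1y_2-1)(y_1y_3-1)(y_1-1)\,y_1/y_3,\\
k^w_{\sigma_{\bar3}}&=(y_1y_2-1)\big(y_1(y_1y_3-1)+y_1y_3(y_1/y_3-1)\big),\\
k^w_{\sigma_{\bar2}}&=y_1y_2(y_1^2-1).
\end{align*}
In homology the last two coefficients are $2\ep_1(\ep_1+\ep_2)$ and $2\ep_1$.
\end{ex}

\appendix
\section{Proof of Proposition \ref{P:Theta}}\label{S:Theta}
Write $\vartheta^k_\mu=U_{u_\mu^{(k)}}r_{k-1}\rho_k$ and $\eta=1/y_{k-1}$. For $1\le i<n$, \eqref{E:Leibniz} gives
\begin{align}\label{E:comm}
U_iy_i=y_{i+1}U_i+y_i,\qquad U_iy_{i+1}=y_i(U_i-1),\qquad U_iy_{i+1}^{-1}=y_i^{-1}U_i+y_{i+1}^{-1}.
\end{align}
We also have $U_ny_n=y_n^{-1}U_n+(1+y_n)C_n$.

Formula \eqref{E:Th1} is an instance of \eqref{E:GW}. For \eqref{E:Th3}, the relation for $U_ny_n$ shows that the factor in parentheses is $\nf{U_nr_{n-1}}$. Since $U_nr_{n-1}y_n=y_{n-1}U_nr_{n-1}$, we conclude by \eqref{E:nf}.

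We turn to \eqref{E:Th2} and use descending induction on $k$. We have $u_\mu^{(k)}=u_\mu^{(k+1)}r_k$, $\rho_k=r_k\rho_{k+1}r_k$ and $U_kr_{k-1}r_k=r_{k-1}r_kU_{k-1}$. Hence
\[
\vartheta^k_\mu=r_{k-1}\,\vartheta^{k+1}_\mu\,U_{k-1}r_k .
\]
By \eqref{E:comm} and \eqref{E:Leibniz},
\[
U_{k-1}r_k=U_{k-1}+(y_{k+1}/y_{k-1}-1)U_{k-1}U_k+r_kU_k .
\]
The element $\vartheta^{k+1}_\mu$ commutes with $y_{k-1}$ and satisfies $\vartheta^{k+1}_\mu y_{k+1}=y_k^{-1}\vartheta^{k+1}_\mu$. So by \eqref{E:nf} the first two terms give the first summand of \eqref{E:Th2}. The third term gives the second summand, because $\vartheta^{k+1}_\mu r_kU_k=\rho_kU_{u_\mu^{(k)}}$.

It remains to prove \eqref{E:Th4}. With the convention $U_{\rho_{n+1}}=E_{\rho_{n+1}}=C_n$, we first show
\begin{align}\label{E:rhoy}
\nf{U_{\rho_j}y_j}=y_j^{-1}E_{\rho_j}+y_jE_{\rho_{j+1}}+C_j\qquad(1\le j\le n).
\end{align}
This holds for $j=n$. For $j<n$ write $U_{\rho_j}y_j=U_j(U_{\rho_{j+1}}y_{j+1})U_j+U_jy_jU_{\rho_{j+1}}$, insert \eqref{E:rhoy} for $j+1$, and use \eqref{E:comm}. The term $U_jy_{j+1}U_{\rho_{j+2}}U_j=y_j(U_j-1)U_jU_{\rho_{j+2}}$ vanishes, and the coefficients of $C_{j+1}$ commute with $U_j$. What is left is \eqref{E:rhoy} for $j$.

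Now let $k<n$ and put $\Delta(a)=y_{k-1}\,a\,y_{k-1}-a$. By \eqref{E:comm}, $r_{k-1}=y_{k-1}^{-1}U_{k-1}y_{k-1}-U_{k-1}$. The element $\rho_{k-1}$ commutes with $U_{\rho_k}$ and inverts $y_{k-1}$. Therefore
\[
\vartheta^k_{\bar k}=\rho_{k-1}U_{\rho_k}r_{k-1}=\Delta(\rho_{k-1}U_{\rho_k}U_{k-1}).
\]
The map $\Delta$ is left $\F$-linear and commutes with right multiplication by $U_k,\dotsc,U_n$. So on normal forms it is a map of right $\cH_k$-modules.

Abbreviate $E=E_{k-1}$ and $P=E_{\rho_k}$. By \eqref{E:abs2} and \eqref{E:abs1},
\[
\nf{\rho_{k-1}U_{\rho_k}U_{k-1}}=\La_{k-1}PE=\eta^2\big(PE+(\eta y_k-1)EPE\big)\La_{k+1}+\eta(\eta-y_k)EPE\,\La_k .
\]
By \eqref{E:comm} and \eqref{E:rhoy},
\begin{align*}
\Delta(PE)&=\eta^{-2}P+\eta^{-1}\big(y_k^{-1}P+y_kE_{\rho_{k+1}}+C_k\big)E-PE,\\
\Delta(EPE)&=\eta^{-2}P+\eta^{-1}\big(y_kEP+y_k^{-1}PE+EC_kE\big).
\end{align*}
Substitute these and use $P\La_k=\eta^2P\La_{k+1}$. Three expressions receive several contributions, with total coefficients
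\begin{align*}
P\La_{k+1}&:\quad1+(\eta y_k-1)+\eta(\eta-y_k)=\eta^2,\\
EP\La_{k+1}&:\quad\eta y_k(\eta y_k-1)+\eta^2y_k(\eta-y_k)=\eta y_k(\eta^2-1),\\
PE\La_{k+1}&:\quad\eta/y_k-\eta^2+\eta(\eta y_k-1)/y_k=0 .
\end{align*}
This is the first line of \eqref{E:Th4}. The other terms make up its second and third lines.\qed

\section{The alternating formula}\label{S:alt}
Let $G$ be of any type. Let $W^\theta$ be the set of minimal coset representatives for the stabilizer of $\theta$ in $W$; its longest element is $r_\theta$. We use the localizations $\xi^x(w)$ of \cite[\S2.2]{LS}.

\begin{prop}
For $p,v\in W^\theta$ and $t=t_{v\theta^\vee}$,
\[
\sum_{u\in W^\theta}(-1)^{\ell(ur_0)}\xi^{ur_0}(pr_0)\,\xi^{ur_\theta}(vr_\theta)=\delta_{pv}\,\xi^t(t).
\]
\end{prop}
\begin{proof}
The subword formula and the inversion formula of \cite[\S2.2]{LS} give
\[
(-1)^{\ell(ur_0)}\xi^{ur_0}(pr_0)=(-1)^{\ell(u)}(p\theta)\,\xi^u(p)=p\cdot\big(\theta\,\xi^{u^{-1}}(p^{-1})\big).
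\]
The length-additive factorizations of $r_\theta$ are $u^{-1}\cdot ur_\theta$ with $u\in W^\theta$. By the leading term of \eqref{E:nf}, the sum equals $p\cdot\big(\theta\,\xi^{r_\theta}(p^{-1}vr_\theta)\big)$. An element of $W$ is above $r_\theta$ exactly when it sends $\theta$ to $-\theta$. So the sum vanishes unless $p=v$.

For $p=v$ the sum is $v\cdot\xi^{t_{\theta^\vee}}(t_{\theta^\vee})$. This equals $\xi^t(t)$, because $\xi^{t_\la}(t_\la)=\prod_{\langle\la,\al\rangle>0}(-\al)^{\langle\la,\al\rangle}$.
\end{proof}
Restricting to the order ideal formed by the elements $\hat\sigma_m$ of \cite[\S4.2]{LS} gives the identity $MN=D$ conjectured there, and with it the alternating Pieri formula.

\begin{thebibliography}{LLMS}
\bibitem[Br]{Br} K. Brahma, Pieri rules in the torus-equivariant $K$-homology of affine Grassmannians of type $A$, arXiv:2611.40579.
\bibitem[BIS]{BIS} K. Brahma, T. Ikeda and M. Shimozono, Equivariant $K$-homology of affine Grassmannians of orthogonal groups, arXiv:2611.34174.
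\bibitem[BKT]{BKT} A. Buch, A. Kresch and H. Tamvakis, Quantum Pieri rules for isotropic Grassmannians, Invent. Math. 178 (2009).
\bibitem[FK]{FK} S. Fomin and A. N. Kirillov, Grothendieck polynomials and the Yang--Baxter equation, Proceedings of FPSAC 1994.
\bibitem[G]{G} W. Graham, Equivariant $K$-theory and Schubert varieties, preprint, 2002.
\bibitem[KK]{KK} B. Kostant and S. Kumar, $T$-equivariant $K$-theory of generalized flag varieties, J. Differential Geom. 32 (1990).
\bibitem[LLMS]{LLMS} T. Lam, L. Lapointe, J. Morse and M. Shimozono, Affine insertion and Pieri rules for the affine Grassmannian, Mem. Amer. Math. Soc. 208 (2010).
\bibitem[LSS1]{LSS:C} T. Lam, A. Schilling and M. Shimozono, Schubert polynomials for the affine Grassmannian of the symplectic group, Math. Z. 264 (2010).
\bibitem[LSS2]{LSS:K} T. Lam, A. Schilling and M. Shimozono, $K$-theory Schubert calculus of the affine Grassmannian, Compos. Math. 146 (2010).
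\bibitem[LS1]{LS:Q} T. Lam and M. Shimozono, Quantum cohomology of $G/P$ and homology of affine Grassmannian, Acta Math. 204 (2010).
\bibitem[LS2]{LS} T. Lam and M. Shimozono, Equivariant Pieri rule for the homology of the affine Grassmannian, J. Algebraic Combin. 36 (2012); arXiv:1105.5154.
\bibitem[LR]{LR} C. Li and V. Ravikumar, Equivariant Pieri rules for isotropic Grassmannians, arXiv:1406.4680.
\bibitem[NNS]{NNS} S. Naito, K. Nguyen Duc and D. Sagaki, Pieri formula for the torus-equivariant quantum $K$-theory of flag manifolds of type $A$, arXiv:2611.29505.
\bibitem[Pon]{Pon} S. Pon, Affine Stanley symmetric functions for classical types, arXiv:1111.3312.
\bibitem[P1]{P1} Positivity in equivariant quantum $K$-theory of $G/P$, preprint, arXiv:2612.35179.
\bibitem[P2]{P2} Positivity of Schubert structure constants in $QK_T(G/B)$, preprint, arXiv:2612.24173.
\bibitem[Sa1]{S1} M. J. Samuel, Triple quantum $K$-theoretic Schubert calculus, arXiv:2612.01878.
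\bibitem[Sa2]{S2} M. J. Samuel, Triple Schubert calculus in classical Lie types, arXiv:2612.17693.
\bibitem[Wi]{Wi} M. Willems, Cohomologie et $K$-th\'eorie \'equivariantes des vari\'et\'es de Bott--Samelson et des vari\'et\'es de drapeaux, Bull. Soc. Math. France 132 (2004).
\end{thebibliography}

\end{document}
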